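\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}

\title{Sums of two permutations with few missing values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an integer vector of length $n$ and sum $n(n-1)$ is a sum of two
permutations of $\{0,\ldots,n-1\}$ whenever its entries fill an interval with at
most one omission. We also make partial progress on the conjecture of Bebeacua,
Mansour, Postnikov and Severini on binary X-rays: we reduce it to $3$-arc-strong
tournaments, and prove it with alternating sign matrices in place of permutation
matrices. The conjecture itself remains open.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Hall~\cite{Hall} says that every zero-sum sequence of $n$ elements
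of an abelian group of order $n$ is the difference of two enumerations of the
group. Over the integers no equally simple answer can be expected, as Yu,
Hoogeveen and Lenstra~\cite{YHL} showed that recognizing sums of two permutations
is NP-complete. The question is therefore for which vectors the obvious necessary
conditions suffice. It has received renewed attention in the work of Davis and
Schroeder~\cite{DS}, Li, Liu and Yao~\cite{LLY}, and Karpov and
Karabekyan~\cite{KK}. We begin with the main conjecture in the area and the result
of~\cite{LLY}.

Write $[p,q]$ for the set of integers from $p$ to $q$, and let $I=[0,n-1]$. A
vector $v\in\Z^I$ is \emph{realizable} if $v=a+b$ for some bijections
$a,b:I\to[0,n-1]$. Its \emph{X-ray} is the sequence $x_t(v)=|\{i: v_i=t\}|$,
$t\in\Z$. The X-ray of a matrix $(m_{pq})_{p,q\in I}$ is the sequence of its
antidiagonal sums $\sum_{p+q=t}m_{pq}$. Thus $v$ is realizable if and only if it
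has the X-ray of a permutation matrix. Every realizable vector satisfies
\begin{equation}\label{e:score}
\sum_{i\in S}v_i\geq |S|(|S|-1)\quad\text{for all }S\subseteq I,
\text{ with equality for }S=I.
\end{equation}
An integer vector satisfying (\ref{e:score}) is a \emph{score vector}, and it is
\emph{binary} if its entries are distinct. Brualdi and Fritscher~\cite{BF}
proposed that all score vectors are realizable. This fails for $(3,3,3,7,7,7)$,
see~\cite{Nordh,DS,LLY}, but the following earlier conjecture is still open.

\begin{conj}[Bebeacua, Mansour, Postnikov and Severini~\cite{BMPS}]\label{c:main}
Every binary score vector is realizable.
\end{conj}

\begin{thm}[Li, Liu and Yao~\cite{LLY}]\label{t:LLY}
Every binary score vector has the X-ray of a doubly stochastic matrix.
\end{thm}

Our main result is an analogue of Hall's theorem over the integers. It places no
restriction on multiplicities, and the only part of (\ref{e:score}) that it
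assumes is the total sum.

\begin{thm}\label{t:interval}
Let $v\in\Z^I$ have sum $n(n-1)$. If at most one integer between the smallest and
the largest entry of $v$ is not an entry of $v$, then $v$ is realizable.
\end{thm}

In particular, the statement proposed in~\cite{BF} is true for all X-rays without
internal zeros, and hence for all unimodal X-rays. The example above shows that
three missing values cannot be allowed. We do not know whether two can. The
closest earlier results known to us are continuous ones. Mao, Wang and
Wang~\cite{MWW} gave sufficient conditions, including one for unimodal densities,
for a distribution to be that of a sum of two uniform random variables.

We are not able to prove Conjecture~\ref{c:main}, but we obtain two partial
results. By Landau's theorem~\cite{Landau}, an increasing integer vector $v$ is a
score vector exactly when $s_i=v_i-i$ is the score sequence of a tournament. We
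say that such a tournament \emph{corresponds} to $v$.

\begin{thm}\label{t:binary}
\begin{enumerate}
\item[(a)] If $v$ is a counterexample to Conjecture~\ref{c:main} of minimum
length, then the tournaments corresponding to $v$ are $3$-arc-strong.
\item[(b)] Conjecture~\ref{c:main} holds for every score sequence
$s_0\leq\dots\leq s_{n-1}$ in which there are no indices $i<j$ with
$s_i\geq i+3$ and $s_j\leq j-3$.
\end{enumerate}
\end{thm}

An \emph{alternating sign matrix} is a square matrix with entries $0,\pm1$ in
which the non-zero entries of every row and column alternate, beginning and ending
with $1$.

\begin{thm}\label{t:asm}
Every binary score vector has the X-ray of an alternating sign matrix. The matrix
can be chosen so that the non-zero entries of every antidiagonal alternate as
well.
\end{thm}

Conjecture~\ref{c:main} asks for a matrix that is both non-negative and integral.
Theorem~\ref{t:LLY} provides the first property and Theorem~\ref{t:asm} the
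second.

Our method also applies to the scheduling problem behind~\cite{YHL}. Each job $i$
is to be processed for one unit of time on a first machine, and then for one unit
on a second. The time between the two operations is required to be at least a
given integer $\ell_i\geq 0$ in the \emph{minimum delay} problem~\cite{YHL}, and
to be equal to $\ell_i$ in the \emph{exact delay} problem, studied by Ageev and
Baburin~\cite{AB}.

\begin{thm}\label{t:delay}
For every list of delays, the minimum delay problem and the exact delay problem
have the same optimal makespan.
\end{thm}

In Section~\ref{s:exchange} we show that a unit can be moved between any two
entries of a realizable vector in at least one of the two directions, and we prove
Theorem~\ref{t:delay} along the way. The direction is immaterial when the two
entries are equal, which leads to Theorem~\ref{t:interval} in
Section~\ref{s:firing}. Theorems~\ref{t:binary} and~\ref{t:asm} are proved in
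Section~\ref{s:binary}.

\section{Notation and the exchange lemma}\label{s:exchange}

Let $\{e_i\}_{i\in I}$ be the standard basis of $\Z^I$. A \emph{packing} of $v$ is
a pair $(a,b)$ of injective maps $I\to\Z_{\geq0}$ with $a+b=v$. It is a
\emph{realization} of $v$ if both maps have image $[0,n-1]$. It will be convenient
to build packings from unordered pairs.

\begin{claim}\label{c:orient}
Assign to every $i\in I$ an unordered pair of non-negative integers, possibly
equal, and let $w_i$ be the sum of this pair.
\begin{enumerate}
\item[(i)] If no integer is used more than twice, then $w$ has a packing.
\item[(ii)] If every integer in $[0,n-1]$ is used twice, then $w$ is realizable.
\item[(iii)] If $0$ and $n$ are used once, and every integer in $[1,n-1]$ is used
twice, then $w-(1,\ldots,1)$ is realizable.
\end{enumerate}
\end{claim}

\begin{proof}
The pairs are the edges of a multigraph of maximum degree at most two. Direct each
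of its paths and cycles consistently, and let $a_i$ and $b_i$ be the tail and the
head of the $i$th edge. This proves (i) and (ii). In case (iii) there is a single
path, and we direct it from $0$ to $n$. Then $a$ has image $[0,n-1]$ and $b$ has
image $[1,n]$, and it remains to subtract $1$ from every $b_i$.
\end{proof}

Given a packing $(a,b)$ and $c\in\{0,1\}$, let $G_c$ be the digraph on $I$ with an
arc $i\to j$ whenever $a_j=b_i+c$. All in-degrees and out-degrees are at most one,
so the components of $G_c$ are directed paths and directed cycles. Loops count as
cycles, and isolated vertices as paths. For a realization, all components of $G_0$
are cycles. In $G_1$ exactly one component is then a path. It starts at the index
with $a_i=0$ and ends at the index with $b_i=n-1$, and we call it the \emph{main
path}.

To \emph{turn} a component $C$ of $G_c$ is to replace $(a_i,b_i)$ by
$(b_i+c,a_i-c)$ for all $i\in C$. This operation is modelled on the exchanges in
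Hall's proof~\cite{Hall}. It does not change $a+b$. If $C$ is a cycle, then
$a(C)=b(C)+c$, so the images of $a$ and $b$ do not change either. If $c=0$ and $C$
is a path, then the result is still a packing, because different components of
$G_0$ use disjoint sets of integers.

Suppose that $i$ lies on a cycle of $G_1$. To \emph{advance} $i$ is to turn this
cycle, and then to turn the component containing $i$ in the digraph $G_0$ of the
resulting packing. The effect on the pair at $i$ is
\begin{equation}\label{e:advance}
(a_i,b_i)\longmapsto(b_i+1,a_i-1)\longmapsto(a_i-1,b_i+1).
\end{equation}
Advancing takes packings of $v$ to packings of $v$, and realizations to
realizations. This is already enough for the scheduling result.

\begin{lem}\label{l:increase}
If $v$ has a packing, then so does $v+e_i$ for every $i\in I$.
\end{lem}

\begin{proof}
Choose a packing of $v$ with $b_i$ maximum. By (\ref{e:advance}), the component of
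$G_1$ containing $i$ is a path. Let $i=i_0\to i_1\to\dots\to i_r$ be the part of
this path from $i$ to its end, where $r\geq0$. Increase $b_{i_0},\ldots,b_{i_r}$
by one and decrease $a_{i_1},\ldots,a_{i_r}$ by one. The new pairs have sums
$v+e_i$.

For $1\leq t\leq r$ the values $b_{i_{t-1}}$ and $a_{i_t}$ have been interchanged.
Hence the multiset of integers in use changes only in that one copy of $b_{i_r}$
is replaced by $b_{i_r}+1$. The latter is not in the image of the original map
$a$, so it was used at most once before. Now apply Claim~\ref{c:orient}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:delay}]
Rounding all starting times down preserves feasibility in both problems, so we
consider only integral schedules. Fix an integer $T$. Let the operations of job
$i$ start at times $a_i$ and $T-1-b_i$. The schedule lies in the time interval
from $0$ to $T$ and respects the minimum delays if and only if $a$ and $b$ are
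injective, non-negative and satisfy
$$a_i+b_i\leq T-2-\ell_i\qquad\text{for all }i.$$
The delays are exact if and only if all these inequalities are equalities. By
repeated application of Lemma~\ref{l:increase}, the equalities have a solution
whenever the inequalities do. The converse is trivial.
\end{proof}

For realizations an increase in one entry has to be balanced by a decrease in
another. There are two situations in which we can arrange this directly.

\begin{claim}\label{c:transfer}
Let $(a,b)$ be a realization of $v$, and let $i,j\in I$ be distinct. If $G_0$ or
$G_1$ contains a directed path from $i$ to $j$, then $v+e_i-e_j$ is realizable.
\end{claim}

\begin{proof}
Suppose first that $i=i_0\to\dots\to i_r=j$ is a path in $G_1$. Interchange the
values $b_{i_{t-1}}$ and $a_{i_t}=b_{i_{t-1}}+1$ for $1\leq t\leq r$. The sum at
$i$ goes up by one, the sum at $j$ goes down by one, and the other sums are
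unchanged. Every integer in $[0,n-1]$ is still used twice, so
Claim~\ref{c:orient}(ii) applies.

Suppose now that the path lies in $G_0$. Then $i$ and $j$ lie on a common cycle of
$G_0$. Let $P$ be the directed path from $j$ to $i$ along this cycle. Assign to
$k\in I$ the pair
$$
\begin{cases}
\{a_k+1,\;b_k+1\} &\text{if }k=i,\\
\{a_k,\;b_k\} &\text{if }k=j,\\
\{a_k+1,\;b_k\} &\text{if $k$ is an interior vertex of }P,\\
\{a_k,\;b_k+1\} &\text{otherwise.}
\end{cases}
$$
Every $t\in[0,n-1]$ occurs in the realization as $t=b_k=a_l$ for a unique arc
$k\to l$ of $G_0$. If this arc belongs to $P$, then $a_l$ has been increased and
$b_k$ has not. Otherwise $b_k$ has been increased and $a_l$ has not. In both cases
the two copies of $t$ have become $t$ and $t+1$. Therefore $0$ and $n$ are now
used once, and the integers between them twice. The new sums are
$v+e_i-e_j+(1,\ldots,1)$, and Claim~\ref{c:orient}(iii) applies.
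\end{proof}

\begin{lem}[Exchange lemma]\label{l:exchange}
Let $v$ be realizable, and let $i,j\in I$ be distinct. Then either both
$v+e_i-e_j$ and $v-e_i+e_j$ are realizable, or $v$ has a realization in which both
$i$ and $j$ lie on the main path. In particular, at least one of these two vectors
is realizable.
\end{lem}

\begin{proof}
Assume that the first alternative fails. By Claim~\ref{c:transfer}, there is no
realization of $v$ in which $i$ and $j$ lie on a common cycle of $G_0$ or of
$G_1$. Choose a realization with $b_i+b_j$ maximum. If $i$ lies on a cycle of
$G_1$, advance it. Each of the two turns is performed on a cycle through $i$ in a
realization of $v$, so neither of them affects the pair at $j$. By
(\ref{e:advance}) the sum $b_i+b_j$ increases, a contradiction. Thus $i$ lies on
the main path, and by symmetry so does $j$. One of the two precedes the other on
this path, so the last assertion follows from Claim~\ref{c:transfer}.
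\end{proof}

\section{Separating equal entries}\label{s:firing}

Realizability is invariant under permuting the entries of a vector. If $v_i=v_j$,
then the two vectors in Lemma~\ref{l:exchange} differ by such a permutation. This
gives the following.

\begin{claim}\label{c:fire}
If two entries of a realizable vector are equal to $t$, then the vector obtained
by replacing them with $t-1$ and $t+1$ is realizable.\qed
\end{claim}

In other words, the set of X-rays of permutation matrices is closed under
chip-firing on a line, in the sense of~\cite{BLS}. We find a legal sequence of
firings by a maximum principle familiar from that theory. Write
$z_+=\max\{z,0\}$, and for $u,v\in\Z^I$ with equal sums define
$$J_{u,v}(t)=\sum_{i\in I}(t-v_i)_+-\sum_{i\in I}(t-u_i)_+\qquad(t\in\Z).$$
This function has finite support, and
\begin{equation}\label{e:laplace}
x_t(u)-x_t(v)=2J_{u,v}(t)-J_{u,v}(t-1)-J_{u,v}(t+1).
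\end{equation}

\begin{lem}\label{l:spread}
Let $u$ be realizable, let $v\in\Z^I$ have the same sum as $u$, and suppose that
$J_{u,v}\geq0$. If every interval on which $J_{u,v}$ is positive contains at most
one integer that is not an entry of $v$, then $v$ is realizable.
\end{lem}

\begin{proof}
Let $J=J_{u,v}$. We use induction on $\sum_tJ(t)$. If $J=0$, then by
(\ref{e:laplace}) the vectors $u$ and $v$ have the same X-ray, and we are done.

Otherwise let $[p,q]$ be an inclusion-wise maximal interval on which $J$ takes its
largest value. If $p=q$, then $x_p(u)\geq2$ by (\ref{e:laplace}). If $p<q$, then
(\ref{e:laplace}) gives
$$x_p(u)\geq x_p(v)+1\qquad\text{and}\qquad x_q(u)\geq x_q(v)+1,$$
and at least one of $p,q$ is an entry of $v$. In either case there is a $t$ with
$J(t)>0$ and $x_t(u)\geq2$.

Replace two entries of $u$ equal to $t$ with $t-1$ and $t+1$. The new vector is
realizable by Claim~\ref{c:fire}. The replacement lowers $J(t)$ by one and does
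not change $J$ elsewhere, so the hypotheses of the lemma still hold. The induction
hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:interval}]
The vector $u=(n-1,\ldots,n-1)$ is realized by $a_i=i$ and $b_i=n-1-i$. The
entries of $v$ have mean $n-1$, so $J_{u,v}\geq0$ by convexity of $z\mapsto z_+$.
Moreover, $J_{u,v}(t)=0$ if $t\leq\min_iv_i$ or $t\geq\max_iv_i$. Thus
Lemma~\ref{l:spread} applies.
\end{proof}

\section{Binary score vectors}\label{s:binary}

A vector with distinct entries need not be reachable by firing from any vector
that we know to be realizable. So we now look for control over the direction in
Lemma~\ref{l:exchange}. We have such control across a set for which
(\ref{e:score}) is nearly tight.

\begin{claim}\label{c:cut}
Let $v$ be realizable, and let $S\subseteq I$ be a set of size $k$ with
$\sum_{l\in S}v_l\leq k(k-1)+1$. Then $v+e_i-e_j$ is realizable for all $i\in S$
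and $j\in I\setminus S$.
\end{claim}

\begin{proof}
By Lemma~\ref{l:exchange} we may assume that $v$ has a realization $(a,b)$ with
$i$ and $j$ on the main path. Each of $\sum_{l\in S}a_l$ and $\sum_{l\in S}b_l$ is
at least $\binom k2$. Hence one of them equals $\binom k2$, and the other is at
most $\binom k2+1$. So one of the sets $a(S)$, $b(S)$ is $[0,k-1]$, and the other
is $[0,k-1]$ or $[0,k-2]\cup\{k\}$.

Let $l\in S$ and $l'\notin S$. If $a(S)=[0,k-1]$, then $a_l\leq k-1\leq b_{l'}$.
If $b(S)=[0,k-1]$, then $a_l\leq k\leq b_{l'}$. In both cases
$a_l\neq b_{l'}+1$. Thus no arc of $G_1$ enters $S$, and $i$ precedes $j$ on the
main path. The claim now follows from Claim~\ref{c:transfer}.
\end{proof}

For a non-decreasing real vector $v$ with sum $n(n-1)$, and $k\in[0,n]$, let
$$h_k(v)=\sum_{i<k}v_i-k(k-1).$$
Condition (\ref{e:score}) holds if and only if all $h_k(v)$ are non-negative.
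Suppose that $v$ is an increasing score vector, and consider a corresponding
tournament. Then $h_k(v)=\sum_{i<k}s_i-\binom k2$ is the least number of arcs
leaving a set of $k$ vertices. So for $n\geq2$ the arc-connectivity of the
tournament is
$$\lambda(v)=\min_{1\leq k\leq n-1}h_k(v).$$

\begin{proof}[Proof of Theorem~\ref{t:binary}]
The case $n=1$ is trivial. Let $v$ be an increasing score vector with $n\geq2$.
Put $\lambda=\lambda(v)$, choose $k\in[1,n-1]$ with $h_k(v)=\lambda$, and define
$$w=v-\lambda e_0+\lambda e_{n-1}.$$
The vector $w$ is increasing, and $h_l(w)=h_l(v)-\lambda\geq0$ for
$l\in[1,n-1]$, with equality for $l=k$. Consequently
$$w'=(w_0,\ldots,w_{k-1})\quad\text{and}\quad w''=(w_k-2k,\ldots,w_{n-1}-2k)$$
are increasing score vectors, as $h_l(w')=h_l(w)$ and $h_l(w'')=h_{k+l}(w)$.

Suppose that $w'$ and $w''$ are realizable. Add $k$ to both maps in a realization
of $w''$, and append the result to a realization of $w'$. This is a realization of
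$w$. If in addition $\lambda\leq2$, then $\lambda$ applications of
Claim~\ref{c:cut}, with $S=[0,k-1]$, $i=0$ and $j=n-1$, show that $v$ is
realizable. Since $w'$ and $w''$ are shorter than $v$, this proves (a).

We prove (b) by induction on $n$. The hypothesis says that there are no $i<j$ with
\begin{equation}\label{e:bad}
v_i\geq 2i+3\qquad\text{and}\qquad v_j\leq 2j-3.
\end{equation}
For $i<j$ we have $w_i\leq v_i$ and $w_j\geq v_j$, so $w$ has no such pair of
indices. Neither do $w'$ and $w''$, which are therefore realizable. Finally,
(\ref{e:bad}) fails for $i=0$ and $j=n-1$. Hence $h_1(v)=v_0\leq2$ or
$h_{n-1}(v)=2(n-1)-v_{n-1}\leq2$. Thus $\lambda\leq2$, and $v$ is realizable by
the preceding paragraph.
\end{proof}

For Theorem~\ref{t:asm} we use the honeycombs of Knutson and Tao~\cite{KT}, in the
following coordinates. Let
$$\xi_1=(0,-1),\qquad\xi_2=(1,0),\qquad\xi_3=(-1,1).$$
A \emph{honeycomb} is a finite union of segments and rays in the plane, with
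positive integer multiplicities, that satisfies two conditions. First, every
segment is parallel to some $\xi_r$, and every ray points in a direction $\xi_r$.
Second, at every point the vectors $\pm\xi_r$ along the edges leaving it, counted
with multiplicity, sum to zero.

The rays in directions $\xi_1,\xi_2,\xi_3$ lie on lines of the form $p=\alpha$,
$q=\beta$ and $p+q=\gamma$, respectively, where $(p,q)$ are the coordinates. The
\emph{boundary} of the honeycomb consists of the three non-decreasing lists of
these constants, with multiplicity. We need two results of~\cite{KT}. The second
is the statement about largest lifts from the proof of the saturation theorem; see
also~\cite{Buch}.
\begin{enumerate}
\item[(H1)] The set of boundaries of honeycombs with $n$ rays in each direction is
convex.
\item[(H2)] Suppose that a honeycomb has a boundary consisting of three strictly
increasing lists of integers. Then some honeycomb with the same boundary has all
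its vertices in $\Z^2$, has all multiplicities equal to one, and has only vertices
that are trivalent or are crossings of two lines.
\end{enumerate}

Let $\delta=(0,1,\ldots,n-1)$. The next claim is known, being a real form of the
type $A$ case of Kostant's conjecture on $V(\rho)\otimes V(\rho)$;
see~\cite{CKM}. We include the short argument.

\begin{claim}\label{c:boundary}
If $v$ is a non-decreasing score vector, then $(\delta,\delta,v)$ is the boundary
of a honeycomb.
\end{claim}

\begin{proof}
Consider the polytope of real vectors $w$ with sum $n(n-1)$ such that
$w_{k-1}\leq w_k$ and $h_k(w)\geq0$ for all $k\in[1,n-1]$. It contains $v$, so by
(H1) it is enough to treat its vertices.

If $h_k(w)=0$, then $w_{k-1}\leq2k-2$ and $w_k\geq2k$. So at most one of the two
inequalities indexed by $k$ is tight. At a vertex at least $n-1$ inequalities are
tight, and hence exactly one for each $k$. It follows that $I$ splits into
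intervals $[k,l-1]$ with $h_k(w)=h_l(w)=0$, on each of which $w$ is constant. The
value of $w$ on such an interval is $k+l-1$. For $i$ in this interval, draw rays
in the directions $\xi_1,\xi_2,\xi_3$ from the point $(i,k+l-1-i)$. The union of
all these rays is a honeycomb with boundary $(\delta,\delta,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asm}]
We may assume that $v$ is increasing. By Claim~\ref{c:boundary} there is a
honeycomb with boundary $(\delta,\delta,v)$, and we choose it as in (H2). The
edges at a trivalent vertex leave it either in the directions
$\xi_1,\xi_2,\xi_3$ or in the directions $-\xi_1,-\xi_2,-\xi_3$. Set $m_{pq}=1$ if
$(p,q)$ is a vertex of the first kind, $m_{pq}=-1$ if it is a vertex of the second
kind, and $m_{pq}=0$ at all other points of $\Z^2$.

Fix a lattice line $L$ parallel to $\xi_r$, and traverse it in the direction
$\xi_r$. The edges contained in $L$ merge into pairwise disjoint closed segments
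and at most one ray, which comes last. Their endpoints are precisely the trivalent
vertices on $L$. Each segment begins at a vertex of the first kind and ends at a
vertex of the second kind, and the ray begins at a vertex of the first kind.
Therefore the non-zero values of $m$ on $L$ alternate, beginning with $1$. Their
sum is $1$ if $L$ contains a ray, and $0$ otherwise. Thus the lines $p=t$ and
$q=t$ have sum $1$ for $t\in I$ and sum $0$ for $t\notin I$, and the line $p+q=t$
has sum $x_t(v)$.

It remains to check that $m$ is supported on $I\times I$. Suppose, for instance,
that the largest first coordinate of a point of the support is $t\geq n$. The line
$p=t$ has sum $0$ and meets the support, so it contains a vertex of the second
kind. Leave this vertex in the direction $-\xi_3=(1,-1)$. No ray points in this
direction, so we reach a trivalent vertex with first coordinate greater than $t$,
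a contradiction. The same argument, with the directions $-\xi_2$, $-\xi_1$ and
$-\xi_3$, shows that $p\geq0$, $q\leq n-1$ and $q\geq0$, respectively, on the
support. Hence $(m_{pq})_{p,q\in I}$ is an alternating sign matrix with the
required properties.
\end{proof}

\end{document}
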